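# Local And Nonlocal Dual Field Theories From The Momentum Dependent Gauges Of 2T-Physics

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two-Time Physics predicts that one scalar field theory in $d+2$ dimensions has many dual descriptions in $(d-1)+1$ dimensions. Bars, Chen and Quélin constructed the interacting duals that live on conformally flat spacetimes, and left open the gauges that mix position and momentum. We construct exact interacting duals for all the remaining gauges in their tables: the non-relativistic particle, the massive relativistic particle, and the bound and scattering sectors of the H-atom. Each dual has the standard kinetic term of its particle, an explicit nonlocal interaction, and a hidden SO$(d,2)$ symmetry. We then prove a converse for every $d\ge3$. A unitary map of one-particle states that preserves the first order interaction vertex is a conformal transformation times a phase. A local scalar theory with this vertex must live on a conformally flat spacetime. No Poincaré invariant theory of particles of mass $m>0$ has this vertex, even if it is nonlocal.

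## 1. Local versus nonlocal shadows

Two-Time Physics (2T-physics) describes a particle by a phase space $(X^M,P^M)$ in $d+2$ dimensions, subject to the Sp$(2,R)$ constraints $X^2=X\cdot P=P^2=0$ [2]. Each way of fixing the gauge gives a system with one time, called a shadow. Massless particles, massive particles and the H-atom all arise in this way [3]. They share the gauge invariant SO$(d,2)$ charges $L^{MN}=X^MP^N-X^NP^M$.

Bars, Chen and Quélin [1] carried part of this structure into interacting field theory. They showed that the gauges in which $X^M$ depends only on position give the conformal scalar on conformally flat spacetimes. They left open the gauges in which $X^M$ also depends on momentum. They suggested that these could relate local theories to nonlocal ones, and could make mass appear in field theory as a modulus.

Related work has not settled this question, as far as we know.

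- The non-relativistic gauge was studied at the level of field equations in [4]. The conformally flat family was extended to fields with spin in [5].
- The momentum dependent dualities were written as classical canonical transformations in [6], studied in first quantization in [3,7], and organized algebraically on the worldline in [8].
- A nonlocal redefinition relating free massless and massive actions was given as a series in [9], where the interacting case is listed as open.
- The second quantized Kepler problem was related to free fields on $R\times S^3$ in [10].

In this paper we construct the missing interacting duals. We also determine which duals can be local and which can keep the spacetime symmetries of their kinetic term. As in [1], the fields are classical, so amplitudes are meant at tree level.

## 2. New dualities in field theory and their limits

Throughout, $d\geq3$ and
$$\Delta=\frac{d-2}{2},\qquad q=\frac{2d}{d-2},\qquad \Delta q=d .$$
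In the flat gauge the 2T scalar theory is
$$S[\phi]=\int d^dx\left[-\tfrac12(\partial\phi)^2-\frac{\gamma}{q}|\phi|^q\right].\tag{2.1}$$
Its one-particle space $\mathcal H$ is the singleton representation of SO$(d,2)$. We write $F_f(x)$ for the positive frequency solution of the wave equation that belongs to a state $f\in\mathcal H$.

Our first two results are constructive.

- **(A)** For each of the four momentum dependent gauges of [1], an invertible linear change of variables turns the first order form of (2.1) into
$$S[\psi]=\int dt\,\langle\psi,(i\partial_t-H)\psi\rangle-\frac\gamma q\int d^dx\,\big|\phi[\psi]\big|^q .\tag{2.2}$$
Here $H$ is the Hamiltonian of the shadow and $\phi[\psi]$ is given explicitly. This action has a hidden SO$(d,2)$ symmetry. In the massive and Coulomb scattering gauges $\psi$ must be a doublet.

- **(B)** There are also exact dualities that transform time. One relates the interacting conformal scalar on $R\times S^{d-1}$ to the Schrödinger–Coulomb field. Another relates it on $R\times\mathbb H^{d-1}$, with $\mathbb H^{d-1}$ hyperbolic space, to a single massive Klein-Gordon field with a manifestly Lorentz invariant interaction.

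For the converse we use a weak notion of duality. The order $\gamma$ term of the tree S-matrix of (2.1) is generated by the vertex
$$I(f)=\int d^dx\,|2\,\mathrm{Re}\,F_f(x)|^q .\tag{2.3}$$
Let another theory have one-particle space $\mathcal H'$, and let $I'$ be its interaction term evaluated on free solutions. We call it *equivalent* to (2.1) if some unitary $U:\mathcal H\to\mathcal H'$ satisfies $I'(Uf)=I(f)$ for all $f$.

We do not assume that $U$ is local or that it respects any symmetry. Nonlinear redefinitions $\psi\to\psi+\gamma G[\psi]$ that produce no boundary terms leave $I'$ unchanged, since they add a multiple of the free field equation. The next three results therefore cover these redefinitions too.

- **(C)** A unitary operator $V$ on $\mathcal H$ with $I(Vf)=I(f)$ for all $f$ is a conformal transformation times a phase.

- **(D)** Consider a real scalar on any $d$ dimensional Lorentzian manifold,
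$$S=\int\! d^dy\sqrt{-g}\left[\tfrac12\psi\Big(\nabla^2-\tfrac{d-2}{4(d-1)}R-\mathcal M(y)\Big)\psi-\frac\gamma q\lambda(y)|\psi|^q\right],\tag{2.4}$$
with smooth $\mathcal M$ and smooth $\lambda>0$. Suppose it is equivalent to (2.1). Assume that the $d+1$ states of lowest conformal energy have smooth wave functions, and that there is no open set on which all wave functions vanish. Then $g$ is locally conformally flat and $\mathcal M=0$. On a dense open set, $U$ acts locally as a change of coordinates and a Weyl rescaling, up to a constant factor.

- **(E)** No theory in the following list is equivalent to (2.1), however nonlocal its interaction:
  1. a Poincaré invariant theory of scalar particles with a common mass $m>0$;
  2. a theory with $H=\mathbf p^2/2m$ that is invariant under space and time translations;
  3. a time translation invariant theory whose $H$ is the Coulomb Hamiltonian, either complete or restricted to its bound states.

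  The same kinetic terms with a local interaction $\int\lambda(y)|\psi|^q$ are also excluded, for any $\lambda>0$.

Result (D) shows that the family of [1] already contains every local dual of the form (2.4). Result (E) shows that the nonlocality of (2.2) cannot be removed.

Sections 3 and 4 collect the worldline and field theory data. We derive (A) in Section 5, (B) in Section 6, (D) in Section 7, and the hidden symmetry, (C) and (E) in Section 8.

## 3. Gauge choices

A duality identifies states that have the same $L^{MN}$. We denote the massless momentum by $k^\mu=L^{+'\mu}$ and the dilatation charge by $D=L^{+'-'}$. Inserting the entries of Tables 1 and 2 of [1] into $L^{MN}$ gives the following relations on shell.

| Gauge | $H$ | Gauge invariant charges |
|---|---|---|
| Non-relativistic | $\mathbf p^2/2m$ | $\mathbf k=t\mathbf p-m\mathbf r,\quad L^{0i}=-k^0p^i/m$ |
| Massive relativistic | $\sqrt{\mathbf p^2+m^2}$ | $L^{\mu\nu}=x^\mu p^\nu-x^\nu p^\mu,\quad 2p\cdot k=-m^2$ |
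| H-atom, $H<0$ | $\mathbf p^2/2m-\alpha/r$ | $L^{0'0}=m\alpha/\sqrt{-2mH}$ |
| H-atom, $H>0$ | $\mathbf p^2/2m-\alpha/r$ | $L^{0'1'}=m\alpha/\sqrt{2mH}$ |

*Table 1: The momentum dependent gauges.*

We will use the following comments.

1. A massless particle at position $\mathbf x$ at time zero has $L^{0i}=-k^0x^i$. So at $t=0$ the non-relativistic duality is $\mathbf k=-m\mathbf r$, $\mathbf x=\mathbf p/m$.

2. In the massive gauge, with $a^2=1+m^2x^2/(x\cdot p)^2$,
$$k^\mu=\frac{1+a}{2a}\,p^\mu+\frac{m^2x^\mu}{2a\,x\cdot p},\qquad D=a\,x\cdot p .$$
Hence $D^2=-\frac12L^{\mu\nu}L_{\mu\nu}$. The massive trajectory fixes $|D|$, and the sign of $D$ is an extra label. The vector $k$ lies on one of the two null lines in the plane of $L^{\mu\nu}$. The sign of $D$ selects the line, and $2p\cdot k=-m^2$ fixes the scale. These conditions and the equality of the Lorentz charges therefore characterize the duality.

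3. In the H-atom gauges, the angular momentum and the rescaled Runge-Lenz vector generate the subgroup SO$(d)$ for $H<0$ and SO$(d-1,1)$ for $H>0$.

## 4. $d+2$ field theory

The parent action is
$$S[\Phi]=Z\int d^{d+2}X\,\delta(X^2)\left[\tfrac12\Phi\,\partial^2\Phi-\frac\gamma q|\Phi|^q\right].$$
It was shown in [1] that, once the kinematic equations are solved, $\Phi$ is homogeneous of degree $-\Delta$ on the cone $X^2=0$. The action then reduces to the conformal scalar on any section of the cone. The duals below are obtained by parameterizing this homogeneous field linearly in terms of $\psi$.

Besides the flat section we need $R\times S^{d-1}$ and $R\times\mathbb H^{d-1}$, both with unit radius. On these we write
$$\phi=2\,\mathrm{Re}\int_0^\infty\frac{d\omega}{\sqrt{2\pi}}\,e^{-i\omega T}\phi_\omega .$$
The free action becomes
$$S_0=\int_0^\infty d\omega\,\langle\phi_\omega,(\omega^2-N^2)\phi_\omega\rangle,\qquad N^2=-\nabla^2\pm\Delta^2 .\tag{4.1}$$
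On the sphere (upper sign) $N$ has eigenvalues $n+\Delta$, $n=0,1,\dots$. On $\mathbb H^{d-1}$ it has continuous spectrum $\nu\geq0$.

We use two descriptions of $\mathcal H$. In momentum space,
$$F_f(x)=\int\frac{d^{d-1}k}{(2\pi)^{(d-1)/2}\,2|\mathbf k|}\,\tilde f(k)e^{ik\cdot x},\qquad\|f\|^2=\int\frac{d^{d-1}k}{2|\mathbf k|}|\tilde f|^2 .$$

The second description uses the section $(X^{0'},X^0,X^I)=(\cos T,\sin T,\Omega^I)$. A positive frequency mode on it is
$$e^{-i(n+\Delta)T}Y_n(\Omega)=e^{-i\Delta T}Y_n(z),\qquad z=e^{-iT}\Omega\in\mathbb C^d,$$
where $Y_n$ is a homogeneous harmonic polynomial. Thus $\mathcal H$ is the completion of the harmonic polynomials $f(z)=\sum Y_n(z)$ in the norm $\sum2(n+\Delta)\|Y_n\|^2_{L^2(S^{d-1})}$. The $d+1$ lowest states are $1,z_1,\dots,z_d$.

The points $z=e^{-iT}\Omega$ form compactified Minkowski space $\mathcal S$, with measure $d\sigma=dT\,d\Omega$. Homogeneity gives $F_f=(X^{+'})^\Delta e^{-i\Delta T}f(z)$. Since $\Delta q=d$,
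$$\int d^dx\,|F_f|^q=\int_{\mathcal S}d\sigma\,|f|^q\le C\|f\|^q .\tag{4.2}$$
The inequality is that of Strichartz [13].

Summing zonal harmonics with the Gegenbauer generating function gives the reproducing kernel of $\mathcal H$, up to a constant:
$$K(z,w)=\big(1-2z\cdot\bar w+z^2\bar w^2\big)^{-\Delta}.\tag{4.3}$$
We need four properties of this description.

**(i)** Evaluation of polynomials at $w\in\mathbb C^d$ is bounded on $\mathcal H$ exactly when $w$ lies in the Lie ball
$$\mathcal D=\{r_+(w)<1\},\qquad r_\pm=|w|^2\pm\sqrt{|w|^4-|w^2|^2}.$$
Indeed, its squared norm is proportional to the sum of the Taylor coefficients in $s$ of $[(1-sr_+)(1-sr_-)]^{-\Delta}$. These are nonnegative, and their sum is finite exactly when $r_+<1$. So states are holomorphic functions on the bounded domain $\mathcal D$.

**(ii)** The holomorphic automorphisms of $\mathcal D$ are the conformal transformations of $\mathcal S$ that preserve time orientation [19]. Since (4.3) is a power of the Bergman kernel, they act unitarily by
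$$\pi(g)f=(\det\partial g^{-1})^{\Delta/d}\,f\circ g^{-1},$$
which is defined up to a phase. We write $L(\xi)$ for the generator belonging to $\xi\in\mathfrak{so}(d,2)$. The operator $N$ on the sphere is $L^{0'0}$.

**(iii)** A relation $\sum c_{ij}f_if_j=0$ holds almost everywhere on $\mathcal S$ exactly when it holds in $\mathcal D$. By (4.2) the left side is integrable on $\mathcal S$, and its Fourier components under $z\to e^{i\theta}z$ are its homogeneous Taylor components. A homogeneous polynomial that vanishes on the real sphere vanishes identically.

**(iv)** For $z\in\mathcal S$ and $\zeta\in\mathcal D$, the function
$$|K(z,\zeta)|^q=|1-2z\cdot\bar\zeta+z^2\bar\zeta^2|^{-d}$$
is the Poisson kernel of $\mathcal S$, up to a factor depending only on $\zeta$. A finite measure on $\mathcal S$ is the weak limit of its Poisson integrals at $\zeta=rz'$, $z'\in\mathcal S$, as $r\to1$. It is therefore determined by them [19].

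## 5. Emergent field theory in the momentum dependent gauges

We now derive (A). Introduce the canonical momentum $\Pi$ through the first order action
$$S[\phi,\Pi]=S[\phi]-\tfrac12\int d^dx\,(\Pi-\dot\phi)^2 .\tag{5.1}$$
At each time $t$ the data $(\phi,\Pi)$ are the Cauchy data of a unique free solution $2\,\mathrm{Re}\,F_{f(t)}$. The usual oscillator variable is $e^{-i|\mathbf k|t}\tilde f(t,k)$. So the quadratic part of (5.1) is $\int dt\,\langle f,i\partial_tf\rangle$, up to a total derivative.

Let $U$ be a unitary map from $\mathcal H$ to the Hilbert space of a shadow, and put $\psi(t)=e^{-iHt}Uf(t)$. Then
$$\langle f,i\partial_tf\rangle=\langle\psi,(i\partial_t-H)\psi\rangle,$$
and (5.1) becomes (2.2) with
$$\phi[\psi](t,\mathbf x)=2\,\mathrm{Re}\,F_{U^{-1}e^{iHt}\psi(t)}(t,\mathbf x).\tag{5.2}$$
This is an identity between actions, for every $\gamma$, so it maps solutions one to one. On free solutions $f$ is constant, so the dual is also equivalent to (2.1) in the sense of Section 2.

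This interaction picture step works for any $H$ and $U$. The gauge choice enters through $U$, which must quantize the relations of Table 1. We now give $U$ in each case.

**Non-relativistic gauge.** Comment 1 of Section 3 is quantized exactly by
$$\tilde f(k)=\sqrt{2|\mathbf k|}\;m^{-(d-1)/2}\,\psi(\mathbf r=-\mathbf k/m).\tag{5.3}$$
This map is unitary. It sends $-m\mathbf r$ to $\mathbf k$, and $\mathbf p/m$ to the Newton-Wigner position of the massless particle.

**Massive gauge.** Write $p=mv$ with $v\in\mathbb H^{d-1}$. The Plancherel theorem on hyperbolic space [12] states that, for $b=(1,\hat{\mathbf k})$,
$$\psi\;\mapsto\;\sqrt{\rho(\nu)}\int dv\,(-v\cdot b)^{-\Delta+i\nu}\psi(v),\qquad \rho(\nu)=\frac{|\Gamma(\Delta+i\nu)|^2}{(2\pi)^{d-1}|\Gamma(i\nu)|^2},$$
is unitary from $L^2(\mathbb H^{d-1})$ onto $L^2(d\nu\,d\hat{\mathbf k})$ on $\nu>0$. The same holds on $\nu<0$.

On the light cone, the Mellin transform
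$$\tilde f=\pi^{-1/2}\int d\nu\,|\mathbf k|^{-\Delta+i\nu}G(\nu,\hat{\mathbf k})$$
gives $\|f\|^2=\int d\nu\,d\hat{\mathbf k}\,|G|^2$, with $\nu$ running over the whole real line. Composing the two transforms, we obtain a unitary map from doublets $(\psi_+,\psi_-)$ onto $\mathcal H$:
$$\tilde f(k)=\frac{(2/m)^\Delta}{\sqrt\pi}\int_{-\infty}^\infty\! d\nu\,\sqrt{\rho(\nu)}\int dv\left(\frac{-2v\cdot k}{m}\right)^{-\Delta+i\nu}\psi_{\mathrm{sgn}\,\nu}(v).\tag{5.4}$$

This map is Lorentz covariant and has $D=-\nu$. Its phase is stationary in $\nu$ at $2p\cdot k=-m^2$. These are the three conditions of comment 2. The kinetic term in (2.2) is now the first order form of two real Klein-Gordon fields of mass $m$.

The doublet is necessary. Each principal series representation of the Lorentz group occurs twice in $\mathcal H$, at $\pm\nu$, and once in $L^2(\mathbb H^{d-1})$. No Lorentz covariant unitary map onto a single copy exists. This multiplicity count is known; see [14].

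**H-atom, $H<0$.** For $p_0>0$, Fock's projection [11] is
$$\Omega=\frac{(2p_0\mathbf p,\;p_0^2-\mathbf p^2)}{\mathbf p^2+p_0^2},\qquad j=\frac{2p_0}{\mathbf p^2+p_0^2}.\tag{5.5}$$
The bound states of level $n$ have momentum wave functions proportional to $j^{d/2}Y_n(\Omega)$, with $p_0=m\alpha/(n+\Delta)$. For $Y_n$ normalized on the sphere, let $U^{-1}$ send the corresponding normalized state to
$$f(z)=\frac{i^nY_n(z)}{\sqrt{2(n+\Delta)}}.\tag{5.6}$$
This is unitary and matches $L^{0'0}$ and the SO$(d)$ generators. The phase $i^n$ reproduces the origin of time used in [1], as the Appendix shows.

**H-atom, $H>0$.** The Coulomb continuum at energy $E$ carries the principal series representation of SO$(d-1,1)$ with $\nu=m\alpha/\sqrt{2mE}$, exactly once [11]. It is therefore identified with $L^2(\mathbb H^{d-1})$, with $N=m\alpha/\sqrt{2mH}$. Formula (5.4), in which $m$ then only sets a scale, defines $U$ on a doublet and matches the charges in Table 1 up to the sign of $D$.

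The identification is fixed up to a phase depending on $\nu$, and any choice gives a dual. The multiplicity count again requires the doublet.

## 6. Emergent field theory with a transformed time

The duals of Section 5 use the time coordinate of (2.1). On the worldline the gauge transformation also changes time. We now derive (B), which implements this change in the action.

**H-atom.** Write
$$\psi=\int\frac{dE}{\sqrt{2\pi}}\,e^{-iEt}\psi_E,\qquad S_0=\int dE\,\langle\psi_E,(E-H)\psi_E\rangle .$$
For every $E<0$, on or off shell, define
$$p_0=\sqrt{-2mE},\qquad\omega=\frac{m\alpha}{p_0},\qquad\psi_E(\mathbf p)=j^{d/2}\chi_\omega(\Omega).$$
The projection (5.5) satisfies $d\Omega=j^{d-1}d^{d-1}p$ and $|\Omega-\Omega'|^2=jj'|\mathbf p-\mathbf p'|^2$.

The momentum space kernel of $1/r$ is $c\,|\mathbf p-\mathbf p'|^{2-d}$, with $c=\Gamma(\Delta)/2\pi^{d/2}$. The kernel of $N^{-1}$ on the sphere is $c\,|\Omega-\Omega'|^{2-d}$, with the same $c$. It follows that
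$$\langle\psi_E,r^{-1}\psi_E\rangle=\langle\chi_\omega,N^{-1}\chi_\omega\rangle,\qquad
\Big\langle\psi_E,\frac{\mathbf p^2+p_0^2}{2m}\psi_E\Big\rangle=\frac\alpha\omega\|\chi_\omega\|^2 .$$
Using $dE=m\alpha^2\omega^{-3}d\omega$, we obtain
$$\int_{-\infty}^0dE\,\langle\psi_E,(E-H)\psi_E\rangle=m\alpha^3\int_0^\infty\frac{d\omega}{\omega^4}\Big\langle\chi_\omega,\frac{\omega-N}{N}\chi_\omega\Big\rangle .$$
This equals (4.1) if
$$\phi_\omega=\frac{\sqrt{m\alpha^3}}{\omega^2}\,\frac{e^{i\pi\omega/2}}{\sqrt{N(N+\omega)}}\,\chi_\omega .\tag{6.1}$$

Now add $-\frac\gamma q\int dT\,d\Omega\,|\phi|^q$ to the Schrödinger–Coulomb action, with $\phi$ given by (6.1). The modes with $E<0$ are then exactly the interacting conformal scalar on $R\times S^{d-1}$. The modes with $E>0$ are free and decouple.

**Massive particle.** Let $\psi$ be one real field on Minkowski space, with unitary Fourier transform $\hat\psi$. Write future timelike momenta as $p=Mv$, and put $\psi_M(v)=\hat\psi(Mv)$. The timelike modes contribute
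$$\int_0^\infty dM\,M^{d-1}(M^2-m^2)\,\|\psi_M\|^2_{L^2(\mathbb H^{d-1})}$$
to the Klein-Gordon action. In the spectral subspace $N=\nu$ set
$$\omega=\frac{\nu M}{m},\qquad\phi_\omega=e^{i\theta(\nu)}\Big(\frac m\nu\Big)^{3/2}M^{(d-1)/2}\psi_M,\qquad\theta(\nu)=\nu\ln\frac{2\nu}{m}-\nu .$$
Since $d\omega\,(\omega^2-\nu^2)=(\nu/m)^3\,dM\,(M^2-m^2)$, this contribution equals (4.1). The dual action is therefore
$$S=\int d^dx\,\tfrac12\psi(\partial^2-m^2)\psi-\frac\gamma q\int dT\,dv\,|\phi(T,v)|^q,\tag{6.2}$$
where
$$\phi(T,\cdot)=2\,\mathrm{Re}\int_0^\infty\frac{dM}{\sqrt{2\pi}}\,M^{(d-1)/2}\sqrt{\frac mN}\;e^{i\theta(N)-iMNT/m}\,\psi_M .$$

This is exactly the interacting conformal scalar on $R\times\mathbb H^{d-1}$. The spacelike modes of $\psi$ decouple and vanish by their own field equation. Lorentz invariance is manifest because $N$ commutes with the Lorentz group.

The space $R\times\mathbb H^{d-1}$ is conformal to the interior of the future light cone, which meets only the light rays with $D<0$. This is why one massive field suffices here. The Appendix checks that (6.1) and (6.2) reduce to the worldline gauges of [1].

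## 7. Dualities

We now show that the vertex (2.3) determines where the fields are multiplied. Here and in Section 8 we follow the strategy used for isometries of Hardy spaces [15,16]. Our space consists of solutions of a wave equation and is not closed under multiplication, so we work with quadratic relations among solutions. Such relations also underlie Foschi's classification of Strichartz maximizers [17].

First replace $f$ by $e^{i\theta}f$ in (2.3) and average over $\theta$. This gives a constant times (4.2). Any equality of vertices of this form thus implies an equality of $L^q$ norms of complex wave functions.

**Equal norms imply equal quadratic relations.** *Let $f\mapsto A_f$ and $f\mapsto A'_f$ be linear maps from $\mathcal H$ into the $L^q$ spaces of two $\sigma$-finite measures, with $\|A_f\|_q=\|A'_f\|_q$. Take finitely many states $f_i$ and write $A_i=A_{f_i}$. Let $Q(A)$ be either $\sum c_{ij}A_iA_j$ or $\sum c_{ij}A_i\bar A_j$. Then $Q(A)=0$ almost everywhere if and only if $Q(A')=0$ almost everywhere.*

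For $d=4$ and $d=3$ we have $q=4$ and $q=6$. Then $\int|\sum s_iA_i|^q$ is a polynomial in $s,\bar s$. Its coefficients give the integrals of all monomials of degree $q/2$ in $A$ and degree $q/2$ in $\bar A$. Hence
$$\int|Q(A)|^2\Big(\sum|A_i|^2\Big)^{(q-4)/2}$$
is the same for $A$ and $A'$. It vanishes exactly when $Q$ does.

For $d\geq5$ we have $2<q<4$, and we use the equimeasurability theorem of Plotkin and Rudin [15]. It applies to finite measures $\mu,\mu'$ and to exponents $q>0$ that are not even integers. It states that if $u_i\in L^q(\mu)$ and $u_i'\in L^q(\mu')$ satisfy
$$\int\Big|1+\sum s_iu_i\Big|^qd\mu=\int\Big|1+\sum s_iu'_i\Big|^qd\mu'\quad\text{for all complex }s_i,$$
then $(u_i)$ and $(u'_i)$ have the same joint distribution.

Choose a generic linear combination $f_*$ of the $f_i$. By Fubini's theorem, up to a null set, $A_*=A_{f_*}$ vanishes only where all the $A_i$ vanish. The same holds for $A'_*$. Apply the theorem to $u_i=A_i/A_*$ and $u_i'=A_i'/A_*'$, with the measures weighted by $|A_*|^q$ and $|A'_*|^q$. The sets $\{Q\neq0\}$ then have equal weighted measure, which proves the statement.

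**The relations we need.** For a null vector $c\in\mathbb C^d$ the powers $(c\cdot z)^n$ are harmonic, and such powers span all harmonic polynomials. They obey
$$1\cdot(c\cdot z)^{n+n'}=(c\cdot z)^n\,(c\cdot z)^{n'} .\tag{7.1}$$
On $\mathcal S$ we also have
$$\sum_iz_i\bar z_i=1\cdot\bar1,\qquad z_i\bar z_j=z_j\bar z_i .\tag{7.2}$$
The relations (7.2) characterize $\mathcal S$ inside $\mathbb C^d$.

**Derivation of (D).** Let $\psi_f(y)$ be the wave function of $Uf$ in the theory (2.4). Then
$$\int d^dy\sqrt{-g}\,\lambda\,|\psi_f|^q=\int_{\mathcal S}d\sigma\,|f|^q,\tag{7.3}$$
so the $\psi_f$ obey (7.1) and (7.2). Put $J=\psi_1$, and where $J\neq0$ put $w_i=\psi_{z_i}/J$. By (7.2), $w$ is a smooth map into $\mathcal S$. By (7.1) and induction on the degree,
$$\psi_f(y)=J(y)\,f(w(y))\tag{7.4}$$
for every harmonic polynomial $f$.

Where $J=0$, relation (7.1) with $n=n'$ makes all these wave functions vanish. By density and (7.3), so do all the others. Our hypothesis then implies that $\{J\neq0\}$ is dense.

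Next we show that $w$ is nondegenerate. Let $\mu$ be the image under $w$ of the measure $\lambda|J|^q\sqrt{-g}\,d^dy$. By (7.3) and (7.4),
$$\int|f|^qd\mu=\int|f|^qd\sigma$$
for harmonic polynomials. This extends to $f=K(\cdot,\zeta)$, whose harmonic expansion converges uniformly on $\mathcal S$. Property (iv) gives $\mu=\sigma$.

By Sard's theorem the critical values of $w$ are $\sigma$-null, so its critical points have measure zero. Thus $w$ is a local diffeomorphism on a dense open set. The tangent spaces of $\mathcal S$ span $\mathbb C^d$ over $\mathbb C$, so the matrix $\partial_aw_i$ is invertible there.

Finally we impose the field equation on (7.4), as in the theory of harmonic morphisms [20]. At a point $y_0$ of the dense set take
$$f=(z-w(y_0))^TB\,(z-w(y_0)),$$
with $B$ symmetric and traceless. This $f$ is harmonic. The equation at $y_0$ reads $B_{ij}\,g^{ab}\partial_aw_i\partial_bw_j=0$. Hence $g^{ab}\partial_aw_i\partial_bw_j$ is proportional to $\delta_{ij}$, and by invertibility
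$$g_{ab}\,dy^ady^b\;\propto\;dw\cdot dw=e^{-2iT}(-dT^2+d\Omega^2).$$
So $g$ is locally conformally flat on a dense set. The Weyl tensor, or the Cotton tensor for $d=3$, then vanishes everywhere by continuity.

After a Weyl rescaling we may use $(T,\Omega)$ as local coordinates with the cylinder metric. Then $\psi_f=\eta\,e^{-i\Delta T}f(z)$ for a single nonvanishing function $\eta$, and $e^{-i\Delta T}f$ solves the conformal wave equation.

Choose $f$ of degree one and vanishing at $w(y_0)$. The field equation gives $\nabla\eta\cdot\nabla f=0$ at $y_0$. These gradients span all directions, so $\eta$ is locally constant. The choice $f=1$ then gives $\mathcal M=0$ on the dense set, and hence everywhere. This proves (D).

## 8. SO$(d,2)$ global symmetry and its generators

**The hidden symmetry.** Let $\delta\phi$ be an infinitesimal conformal transformation, with the generators given in [1]. Put $\delta\Pi=\partial_t\delta\phi$. Then $\Pi-\dot\phi$ is invariant, so (5.1) is invariant up to a total derivative and the algebra closes off shell.

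Let $W$ be the invertible linear map $\psi\mapsto(\phi,\Pi)$ of Section 5. The transformation $\delta\psi=W^{-1}\delta(W\psi)$ is a symmetry of (2.2). On free solutions its generators are $UL^{MN}U^{-1}$. Conjugating in the same way with the maps of Section 6 gives the symmetry of those actions, with the decoupled modes left fixed. This completes (A) and (B).

**Derivation of (C).** We prove the stronger statement that *a unitary $V$ is a phase times some $\pi(g)$ whenever $V$ and $V^{-1}$ preserve the relations $\sum c_{ij}f_if_j=0$.* By Section 7, this applies to every $V$ that preserves $I$.

By (iii) the relations hold in $\mathcal D$. Put $J=V1$ and $w_i=Vz_i/J$. Relation (7.1) gives
$$(Vf)(z)=J(z)\,f(w(z))\tag{8.1}$$
for harmonic polynomials $f$, wherever $J(z)\neq0$. The left side is a bounded functional of $f$, so $w(z)\in\mathcal D$ by (i). In particular $w$ is bounded, and it extends holomorphically across the zeros of $J$.

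At a zero of $J$, (8.1) would make $(Vf)(z)$ vanish for all polynomials, and hence for all $f$. This is impossible because the constant function lies in the range of $V$. So $J$ has no zeros, $w$ maps $\mathcal D$ into itself, and (8.1) holds on all of $\mathcal H$.

The same argument applies to $V^{-1}$. Applying $VV^{-1}=V^{-1}V=1$ to the states $1$ and $z_i$ shows that $w$ is an automorphism of $\mathcal D$. By (ii) we can compose $V$ with some $\pi(g)$ and assume $w(z)=z$.

Then $V$ is multiplication by $J$, and $V^\dagger K(\cdot,z)=\overline{J(z)}\,K(\cdot,z)$. Unitarity gives $|J|=1$, so the holomorphic function $J$ is constant. This proves (C).

**Derivation of (E).** Suppose one of the theories in (E) were equivalent to (2.1). Transport the spacetime symmetries of its kinetic term to $\mathcal H$ by $U$.

If the interaction is invariant, these symmetries preserve $I$. If the interaction is $\int\lambda|\psi|^q$, they preserve the quadratic relations among the wave functions, since they only move the point $y$. By Section 7 these are the quadratic relations of $\mathcal H$. Several components with interaction $\lambda(\sum\psi_a^2)^{q/2}$ are covered as well, because this is a constant times the average of $\lambda|e\cdot\psi|^q$ over unit vectors $e$.

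In either case each symmetry is a phase times some $\pi(g)$. By (8.1), $g$ depends continuously on the symmetry. So every generator has the form
$$\text{constant}+L(\xi),\qquad\xi\in\mathfrak{so}(d,2).\tag{8.2}$$
We now exclude the three cases, working on the smooth vectors of $\pi$.

*1. Massive particles.* This step is in the spirit of the classical no-go theorems [18]. The translations are commutators of Lorentz generators with translations, so $P_\mu=L(\xi_\mu)$ with no constant. Write $\xi_\mu=[\xi,\xi_\rho]$ for a suitable Lorentz generator $\xi$. Invariance of the Killing form $\mathcal B$ gives
$$\mathcal B(\xi_\mu,\xi_\nu)=\mathcal B(\xi,[\xi_\rho,\xi_\nu])=0 .$$
So $\xi^\mu\xi_\mu$ lies in the subspace of $\mathrm{Sym}^2\mathfrak{so}(d,2)$ that is traceless with respect to $\mathcal B$. This subspace contains no invariant vector, since the only invariant in $\mathrm{Sym}^2\mathfrak{so}(d,2)$ is the Casimir.

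The traceless elements that act on $\mathcal H$ as multiples of the identity form an invariant subspace. The multiple is an invariant linear form on it, and it must vanish by complete reducibility. Hence $P^\mu P_\mu=-m^2$ forces $m=0$.

*2. Non-relativistic particles.* Every generator obeys
$$|\langle f,L(\xi)f\rangle|\le C_\xi\langle f,Nf\rangle .\tag{8.3}$$
For rotations this holds level by level. For $L^{0I}$ and $L^{0'I}$ it holds because $N\pm L$ is conjugate to a positive multiple of the Minkowski energy.

Consider the $\xi$ for which $\|L(\xi)f\|^2\le C\langle f,Nf\rangle$ holds with some $C$. They form a subspace. By (8.3) applied to the conjugates of $N$, this subspace is invariant under the group, so it is an ideal. It does not contain $N$, which is unbounded. Since the algebra is simple, the ideal is zero.

Now (8.2) and (8.3) give
$$\|p_if\|^2\le2m\langle f,Hf\rangle\le C\langle f,Nf\rangle .$$
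So each $p_i$ would be a constant, which is false.

*3. The H-atom.* On the bound states $H$ is bounded. Its $\xi$ then lies in the same zero ideal, so $H$ would be constant.

For the complete Hamiltonian, let $f$ be an eigenvector. The function $|f(z)|^2/K(z,z)$ is invariant under $\exp(s\xi)$. It tends to zero at the boundary of $\mathcal D$, because $K(z,z)\to\infty$ there and polynomials are dense. Hence $\exp(s\xi)$ has a relatively compact orbit in $\mathcal D$.

By Cartan's fixed point theorem it is conjugate to a subgroup of SO$(2)\times$SO$(d)$. Such a subgroup preserves the finite dimensional eigenspaces of $N$. So $H$ would have pure point spectrum, contradicting the Coulomb continuum. This proves (E).

The obstruction can be seen directly in $d=4$. Relation (7.1) with $n=n'=1$ gives a vertex proportional to $\int_{\mathcal S}|c\cdot z|^4>0$. Under (5.6) it takes two particles with principal quantum numbers $(1,3)$ to $(2,2)$. This conserves the total $L^{0'0}$, but the Coulomb energy changes from $-10/9$ to $-1/2$ Rydberg.

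## 9. Conclusion

Every gauge listed in [1] now has an interacting scalar field theory with a hidden SO$(d,2)$ symmetry. The momentum dependent gauges relate local theories to nonlocal ones, as was suggested there.

The suggestion about mass holds only for the kinetic term. A mass can appear as a modulus of the duality, and (6.2) shows that Lorentz invariance can remain manifest. But no massive dual of the full theory (2.1) is Poincaré invariant. Among local theories of the form (2.4), the conformally flat shadows are the only duals.

The converse results have a definite scope. They concern the full Minkowski theory and complex linear unitary maps of one-particle states. They do not address Bogoliubov transformations, or duals of a proper region such as the one described by (6.2). Result (D) assumes a non-derivative interaction and the stated smoothness, while the symmetry part of (E) needs neither. Fields with spin and loop corrections remain to be studied.

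## Appendix: Classical limits

**H-atom.** On shell $\mathbf p^2+p_0^2=2m\alpha/r$. The $H<0$ gauge of [1] can then be written as
$$X=r\,(\cos u,\ \sin u,\ e^I),\qquad P=\frac\omega r\,(-\sin u,\ \cos u,\ \Omega^I),$$
where $\Omega$ is given by (5.5) and
$$e^I=\Big(\hat{\mathbf r}-\frac{(\mathbf r\cdot\mathbf p)\,\mathbf p}{m\alpha},\ -\frac{\mathbf r\cdot\mathbf p}{\omega}\Big),\qquad u=\frac{\mathbf r\cdot\mathbf p-2Ht}{\omega}.$$
The table in [1] prints $2mHt$ in $u$, and we use the dimensionally consistent $2Ht$.

The map (6.1) is the point transformation $(E,\mathbf p)\to(\omega,\Omega)$, with a phase and slowly varying factors. Its canonical transformation is defined by
$$-\mathbf r\cdot d\mathbf p+t\,dE=P_I\,d\Omega^I+(T-\pi/2)\,d\omega .$$
At fixed $\Omega$ we have $d\mathbf p=-\mathbf p\,d\omega/\omega$ and $dE=-2E\,d\omega/\omega$. This gives $T=u+\pi/2$. At fixed $\omega$, differentiating (5.5) gives $e^Id\Omega^I=\mathbf r\cdot d\mathbf p/\omega$ on shell, so $P_I=-\omega e^I$.

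The sphere gauge has $X_s=(\cos T,\sin T,\Omega)$ and $P_s=(-\omega\sin T,\ \omega\cos T,\ P_I)$. Therefore
$$X=-\frac r\omega P_s,\qquad P=\frac\omega r X_s .$$
This is an Sp$(2,R)$ transformation, so all the $L^{MN}$ agree. On shell, the phase in (6.1) is a constant times the $i^n$ of (5.6).

**Massive particle.** On shell $M=m$, and the phase in (6.2) is $\theta(\nu)-\nu T$. The light ray therefore passes through $v=p/m$ at $T=\theta'(\nu)=\ln(2\nu/m)$. In the flat gauge this is the point $x=e^Tv=2\nu p/m^2$.

Since $D=x\cdot k=-\nu$, we obtain $2p\cdot k=-m^2$. Together with Lorentz covariance, these are the conditions of comment 2 in Section 3, on the branch $D<0$.
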